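\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[paper=letterpaper,left=3cm,right=3cm,top=28mm,bottom=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\Cf}{\mathscr C^{f}_d}
\newcommand{\Cloc}{\mathscr C^{\mathrm{loc}}_d}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{thn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

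\begin{document}
\title[Cocompact Hamiltonian $G$-manifolds]{Compactification and algebraicity of cocompact Hamiltonian $G$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study holomorphic actions of a connected complex reductive Lie group $G$ on non-compact K\"ahler spaces. We prove that every Hamiltonian action is meromorphic. Building on this, we show that a Hamiltonian $G$-manifold which is compact modulo $G$ is a Zariski-open subset of a compact Hamiltonian $G$-manifold. It follows that the theorems of Kodaira, Moishezon and Chow extend to manifolds that are compact modulo $G$. No quotient has to exist, the metric need not be complete, and the momentum map need not be proper.
\end{abstract}
\maketitle

\section*{Introduction}
Let $G$ be a connected complex reductive Lie group with maximal compact subgroup $K$. A holomorphic $G$-space $X$ is called \emph{Hamiltonian} if it carries a $K$-invariant K\"ahler structure with an equivariant momentum map $\mu:X\to\mathrm{Lie}(K)^*$. A guiding question about these spaces is how far they are from the quasi-projective $G$-varieties of Geometric Invariant Theory. Two situations are well understood. If $X$ is a compact manifold, the action is meromorphic by work of Sommese \cite{Som}, Fujiki \cite{Fuj} and Lieberman \cite{Lie}, and the theorems of Kodaira, Moishezon and Chow apply. If $X$ has a compact analytic Hilbert quotient, algebraicity is governed by this quotient. Extending a theorem of Snow \cite{Sno}, Greb \cite{Gre1} proved that a holomorphic $G$-space with projective quotient is a quasi-projective $G$-variety. He also showed that compact momentum map quotients of algebraic varieties with $1$-rational singularities are projective; see \cite{HM,Gre2,Gre3} for the comparison with algebraic quotients.

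Both situations are instances of one topological condition. We call a $G$-space $X$ \emph{cocompact} if
\[X=G\cdot C\quad\text{for some compact subset } C\subset X.\]
Spaces with finitely many orbits are cocompact, and so is every $G$-space with a proper equivariant map to a cocompact one. In general, a cocompact Hamiltonian $G$-space has no quotient, its closed orbits have non-reductive stabilisers, and the fibres of $\mu$ are not compact. Our main result says that cocompactness nevertheless suffices to reduce the theory to the compact case.

\begin{thn}[Compactification Theorem]\label{A}
Let $X$ be a connected cocompact Hamiltonian $G$-manifold. Then $X$ is a $G$-invariant dense Zariski-open subset of a compact Hamiltonian $G$-manifold $\ol X$. Every equivariant holomorphic map from $X$ to a compact Hamiltonian $G$-manifold extends meromorphically to $\ol X$. In particular, $\ol X$ is unique up to equivariant bimeromorphic maps.
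\end{thn}

Thus $\ol X$ is K\"ahler, although the given K\"ahler form of $X$ will usually not extend to it. For principal $G$-bundles over compact bases, K\"ahler compactifications were studied by Greb and Miebach \cite{GM}. If $X$ is allowed to have arbitrary singularities, we compactify an equivariant resolution of $X$, see Theorem~\ref{model}.

Theorem~\ref{A} leads to a complete answer to the algebraicity question for cocompact manifolds. We write $\mathscr M(X)^G$ for the field of invariant meromorphic functions and $c_G(X)$ for the minimal codimension of a $G$-orbit in $X$.

\begin{thn}[Algebraicity Theorem]\label{B}
For a connected cocompact holomorphic $G$-manifold $X$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is equivariantly biholomorphic to a quasi-projective algebraic $G$-variety,
\item[(b)] $X$ carries a holomorphic $G$-line bundle with a Hermitian metric of positive curvature,
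\item[(c)] $X$ is Hamiltonian and $\trdeg_\C\mathscr M(X)^G\geq c_G(X)$.
\end{enumerate}
In this case, the structure of an algebraic $G$-variety on $X$ is unique, and every $G$-invariant analytic subset of $X$ is algebraic.
\end{thn}

For trivial $G$ these are the theorems of Kodaira, Moishezon and Chow. For homogeneous $X$, the implication (c)$\Rightarrow$(a) is due to Berteloot and Oeljeklaus \cite{BO} if $G$ is semisimple, and to Gilligan, Miebach and Oeljeklaus \cite{GMO} in general. As an application, every connected K\"ahler manifold on which a complex semisimple group acts holomorphically with finitely many orbits is quasi-projective (Corollary~\ref{finite}).

Both theorems rest on a result that has no compactness or smoothness hypothesis at all. Let $\ol G$ be a projective compactification of the algebraic group $G$.

\begin{thn}[Meromorphy Theorem]\label{C}
Let $X$ be any Hamiltonian $G$-space. Then the closure of the graph $\{(g,x,g\cdot x)\}$ of the action is an analytic subset of $\ol G\times X\times X$.
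\end{thn}

This removes compactness from the theorem of Sommese, Fujiki and Lieberman. It was shown in \cite{GMO} that the closure of each single orbit in a Hamiltonian $G$-manifold is analytic and that, as conjectured by Huckleberry, its stabiliser is algebraic. Theorem~\ref{C} controls how the orbits vary, and it does not follow from these two properties, see Example~\ref{essential}. It implies that the set of semistable points of an arbitrary Hamiltonian $G$-space with compact $\mu^{-1}(0)$ is Zariski-open (Corollary~\ref{semistable}). This is the analytic counterpart of \cite[Theorem~2]{Gre1}.

The last step in the proof of Theorem~\ref{A} uses the K\"ahler minimal model program, in the form established in the recent preprint of Hacon and Xie \cite{HX}. Theorem~\ref{B} only needs its projective case, due to Das and Hacon \cite{DH}. Theorems~\ref{C} and~\ref{model} are independent of both.

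\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes conventions. In Section~\ref{sec:growth} we replace the K\"ahler structure by one that grows logarithmically along the orbits. Section~\ref{sec:mero} contains a gradient estimate for holomorphic maps into K\"ahler spaces, the proof of Theorem~\ref{C}, and its first consequences. In Section~\ref{sec:model} we regard the graphs of the orbit maps as cycles in $\ol G\times X$. Their limits form a compact space, which has a K\"ahler model containing a modification of $X$. In Section~\ref{sec:compact} we undo this modification by passing to a canonical model; a second application of the gradient estimate shows that nothing in $X$ gets contracted. Theorem~\ref{B} is proved in Section~\ref{sec:alg}. The final section contains applications and an open question.

\section{Hamiltonian actions of complex reductive groups}\label{sec:prelim}
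\subsection{Complex spaces and currents}\label{sub:currents}
Complex spaces are reduced, Hausdorff and second countable, and $X_\sm$ is the smooth locus of $X$. A subset is \emph{Zariski-open} if its complement is analytic. Modifications are proper. We use resolution of singularities and principalisation of ideals in their functorial form \cite{Wlo}, so that holomorphic group actions lift.

A holomorphic map $r:X\to Y$ is \emph{semi-proper} if for each compact $C\subset Y$ the set $r(X)\cap C$ is the image of a compact set. By Kuhlmann's theorem \cite{Kuh}, the image of such a map is analytic.

We normalise $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and write $S\equiv S'$ if the closed $(1,1)$-currents $S$ and $S'$ differ by a $dd^c$-exact current. Divisors are identified with their currents of integration, and line bundles with their Chern classes. The Ricci form of a volume form $\nu=e^{-\varphi}d\lambda$, where $d\lambda$ is the Lebesgue measure of a chart, is $\Ric\nu=dd^c\varphi$. On a compact manifold, a class is \emph{big} if it contains a \emph{K\"ahler current}, i.e., a current that dominates a Hermitian form. We will repeatedly use two standard facts.
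\begin{enumerate}
\item[(F1)] Let $S$ be a closed positive $(1,1)$-current on a manifold $M$. Let $v$ be a continuous function on a dense Zariski-open subset, with $S+dd^cv\geq0$ there. If $v$ is locally bounded above on $M$, then $v$ is locally integrable and $S+dd^cv\geq 0$ on $M$. The same holds for a dense Zariski-open subset of a dense Zariski-open subset.
\item[(F2)] Let $\sigma:Z'\to Z$ be a finite composition of blow-ups of a compact space, with $Z'$ smooth, and let $h$ be a Hermitian form on $Z$. Then there are an effective divisor $E$ lying over the centres and a smooth form $\Theta\equiv E$ such that $\sigma^*h-\varepsilon\Theta>0$ for small $\varepsilon>0$.
\end{enumerate}

\subsection{Momentum maps}
Throughout the paper, $G=K^\C$ is a connected complex reductive Lie group of dimension $d$, and $\kk=\mathrm{Lie}(K)$. A \emph{K\"ahler structure} $\omega$ on a complex space is given by smooth strictly plurisubharmonic local potentials with pluriharmonic differences. In a local embedding, $\omega$ lies locally between two positive multiples of the Euclidean form. A \emph{momentum map} for a $K$-invariant K\"ahler structure on a holomorphic $G$-space $X$ is a smooth equivariant map $\mu:X\to\kk^*$ with $d\mu^\xi=\iota_{\xi_X}\omega$, $\xi\in\kk$, on every $K$-stable complex submanifold.

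If $G$ is semisimple, every K\"ahler $G$-manifold becomes Hamiltonian after averaging the K\"ahler form over $K$. In the compact case there is the following criterion, see \cite[Proposition~1]{HW}.

\begin{lemma}\label{albanese}
A holomorphic $G$-action on a compact K\"ahler manifold is Hamiltonian if and only if all holomorphic $1$-forms vanish on the vector fields $\xi_X$, $\xi\in\kk$.
\end{lemma}

\subsection{Meromorphic actions}
Choose a faithful representation $V_0$ of $G$ which is unitary for $K$, and set $V=V_0\oplus V_0^*$. Then $G$ is closed in $\End(V)$. We take for $\ol G$ its closure in $\PP(\C\oplus\End(V))$, and put $\partial G=\ol G\setminus G$. Left and right translations extend to $\ol G$. So does inversion, which is induced by the linear map $(A,B)\mapsto(B^t,A^t)$. Using the Hilbert--Schmidt norm, we define
\[\chi(g)=\log(1+|g|^2),\qquad \omega_G=dd^c\chi .\]
The form $\omega_G$ extends to the Fubini--Study structure of $\ol G$. The function $\chi$ is a $K\times K$-invariant exhaustion of $G$ with $\chi(g^{-1})=\chi(g)$ and $\chi(gh)\leq\chi(g)+\chi(h)$. Hence, for a suitable $K$-invariant norm on $\kk$,
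\begin{equation}\label{chi}
|\chi(gh)-\chi(g)|\leq\chi(h),\qquad \chi(\exp i\xi)\geq4\pi|\xi| .
\end{equation}

For a holomorphic $G$-space $X$ we use the three maps $G\times X\to X$ given by
\[a(g,x)=g\cdot x,\qquad b(g,x)=g^{-1}\cdot x,\qquad p(g,x)=x.\]
Let $\Gamma\subset\ol G\times X\times X$ be the closure of the graph of $a$. It is stable under the maps $(g,x,y)\mapsto(h_1gh_2^{-1},h_2\cdot x,h_1\cdot y)$ with $h_1,h_2\in G$. We call the action \emph{meromorphic} if $\Gamma$ is analytic. This does not depend on the projective compactification of $G$, and it passes to invariant analytic subspaces. Algebraic actions are meromorphic.

\section{K\"ahler structures of logarithmic growth}\label{sec:growth}
In this section, $(X,\omega,\mu)$ is an irreducible Hamiltonian $G$-space of dimension $n$.

\subsection{The Kempf--Ness function}
We recall a standard construction, cf.\ \cite{HH,Mun}. Define a smooth function on $G\times X$ by
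\[\Psi(k\exp i\xi,x)=4\pi\int_0^1\mu^\xi(\exp(it\xi)\cdot x)\,dt,\qquad k\in K,\ \xi\in\kk .\]

\begin{lemma}\label{KN}
We have $\Psi(gh,x)=\Psi(g,h\cdot x)+\Psi(h,x)$ and $\Psi(g,x)\geq-|\mu(x)|\chi(g)$. On $G\times X_\sm$ we have $a^*\omega=p^*\omega+dd^c\Psi$.
\end{lemma}
\begin{proof}
By continuity it suffices to work on $X_\sm$. Let $G$ act on $G\times X_\sm$ by left multiplication on the first factor, and write $\xi$ also for the vector field induced by $\xi\in\kk$. For fixed $x$, consider the $1$-form on $G$ which vanishes on $\xi$ and takes the value $4\pi\mu^\xi\circ a$ on $J\xi$. It is closed, because $\mu$ is equivariant and $\omega(\xi_X,J\zeta_X)$ is symmetric in $\xi$ and $\zeta$. It descends to the contractible manifold $K\backslash G$, and $\Psi(\cdot,x)$ is its primitive that vanishes at $e$. This gives the first identity. The integrand defining $\Psi$ is increasing in $t$, so $\Psi(k\exp i\xi,x)\geq4\pi\mu^\xi(x)$. The inequality now follows from \eqref{chi}.

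Since $\Psi$ is $K$-invariant, $\iota_\xi dd^c\Psi=d(\mu^\xi\circ a)=\iota_\xi a^*\omega$. The closed $(1,1)$-form $a^*\omega-p^*\omega-dd^c\Psi$ is therefore annihilated by all $\xi$ and $J\xi$, so it is a pullback under $p$. Its restriction to $\{e\}\times X_\sm$ is zero. Hence it vanishes.
\end{proof}

\subsection{Truncation}
For $R>0$ let $X_R=G\cdot\{|\mu|<R\}$. These invariant open sets exhaust $X$. If $X$ is cocompact, then $X=X_R$ for large $R$. The next construction is a form of Kiselman's minimum principle \cite{Kis}; it can also be viewed as a non-abelian version of the symplectic cut \cite{Ler}.

\begin{prop}\label{trunc}
Assume that $X=X_R$. Then there is a continuous function $u$ on $X$, smooth on $X_\sm$, with the following properties.
\begin{enumerate}
\item The form $\omega'=\omega+dd^cu$ on $X_\sm$ dominates a positive multiple of $\omega$ over each compact subset of $X$.
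\item The function $\Phi=\Psi+u\circ a-u\circ p$ satisfies $|\Phi|\leq R\chi$ and $a^*\omega'=p^*\omega'+dd^c\Phi$.
\item If $M\to\ol G\times X$ is a modification with $M$ smooth, then $a^*\omega'$ and $b^*\omega'$ extend to closed positive currents on $M$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $\Lambda=\Psi+R\chi$ and $u(x)=\inf_{g\in G}\Lambda(g,x)$. By Lemma~\ref{KN} and \eqref{chi},
\[\Lambda(g,x)\geq(R-|\mu(x)|)\chi(g),\qquad |\Lambda(g,h\cdot x)+\Psi(h,x)-\Lambda(gh,x)|\leq R\chi(h).\]
Thus $\Lambda(\cdot,x)$ is an exhaustion of $G$, locally uniformly in $x\in X$. It follows that $u$ is continuous, and that the set $L\subset G\times X$ where $\Lambda=u\circ p$ is proper over $X$. Taking infima over $g$ in the second inequality gives $|\Phi|\leq R\chi$. Together with Lemma~\ref{KN} this proves (2).

The form $\Xi=a^*\omega+R\omega_G=p^*\omega+dd^c\Lambda$ is a K\"ahler structure on $G\times X$, since $(g,x)\mapsto(g,g\cdot x)$ is biholomorphic. For $x\in X_\sm$ and $\xi\neq0$, the function $t\mapsto\Lambda(\exp(it\xi)g,x)$ therefore has positive second derivative. So $\Lambda(\cdot,x)$ has a single critical point on $K\backslash G$, which is a non-degenerate minimum. By the implicit function theorem, $u$ is smooth on $X_\sm$, and over $X_\sm$ the set $L$ is a submanifold and a principal $K$-bundle.

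The differential of $\Lambda-u\circ p\geq0$ vanishes at all points of this submanifold. Hence $\Xi$ and $p^*\omega'$ have the same pullback to it. At each point, the complex subspace $TL\cap JTL$ has dimension at least $n$ and meets $\ker p_*$ trivially. So every tangent vector $v$ of $X_\sm$ lifts to a vector $\tilde v$ in this subspace, and $\omega'(v,Jv)=\Xi(\tilde v,J\tilde v)$. On compact subsets of $G\times X$, the form $\Xi$ dominates a positive multiple of $p^*\omega$. As $L$ is proper over $X$, we obtain (1).

Finally, $a^*\omega'=p^*\omega+R\omega_G+dd^cv$ with $v=\Phi-R\chi+u\circ p\leq u\circ p$. The form $p^*\omega+R\omega_G$ is smooth on $M$, so (F1) proves (3) for $a$. The statement for $b$ follows because inversion extends to $\ol G$.
\end{proof}

\subsection{Integration along $G$}
We keep the assumption $X=X_R$ and consider the K\"ahler form
\[T=a^*\omega'+\omega_G\quad\text{on } G\times X_\sm .\]
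It is not clear a priori that the fibre integral $p_*(T^{d+1})$ converges. We therefore approximate $T$.

\begin{lemma}\label{approx}
There are a constant $c>0$ and smooth closed semipositive $(1,1)$-forms $T_j$ on $G\times X_\sm$ with the following properties. On any given compact subset, $T_j=T$ for large $j$. Furthermore,
\[p_*(T_j^{d+1})=c\,\omega'+dd^ce_j\]
with bounded smooth functions $e_j$ on $X_\sm$. Finally, $\int_{G\times\{x\}}T^d\leq c$ for all $x\in X_\sm$.
\end{lemma}
\begin{proof}
Write $T=T_0+dd^cw$ with $T_0=p^*\omega'+(R+2)\omega_G$ and $w=\Phi-(R+1)\chi\leq-\chi$. Let $\gamma$ be a smooth convex function which is zero on $(-\infty,-1]$ and the identity on $[1,\infty)$. For $j\geq1$ put $w_j=\gamma(w+j)$ and $T_j=T_0+dd^cw_j$. Then
\[T_j\geq\gamma'(w+j)\,T+(1-\gamma'(w+j))\,T_0\geq0,\]
and $T_j=T$ on $\{w>1-j\}$. Moreover, $0\leq w_j\leq j$, and $w_j$ vanishes where $\chi\geq j+1$. By Stokes' theorem, the integrals of $T_j^k\wedge T_0^{d-k}$ over the fibres of $p$ are all equal to $c_0=(R+2)^d\int_G\omega_G^d$. Letting $j\to\infty$ bounds the fibre integrals of $T^d$ by $c_0$. With $c=(d+1)c_0$ we have $p_*(T_0^{d+1})=c\,\omega'$. Hence we can take
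\[e_j=p_*\Bigl(w_j\sum_{k=0}^dT_j^k\wedge T_0^{d-k}\Bigr),\]
which has values in $[0,cj]$.
\end{proof}

\section{Meromorphy of Hamiltonian actions: proof of Theorem~\ref{C}}\label{sec:mero}
\subsection{A gradient estimate}
The following lemma adapts the familiar $\bar\partial$-method for estimating Bergman metrics from below. The point is that the constants depend only on the target.

\begin{lemma}\label{key}
Let $X$ be a complex space of pure dimension $n$ with a K\"ahler structure $\omega$. Let $C\subset X$ be compact, and let $C'$ be a compact neighbourhood of $C$. Then there exist $m,A>0$ with the following property.

Let $N$ be a connected Stein manifold, $F:N\to X$ a holomorphic map, and $\nu$ a smooth volume form on $N$ such that
\[\Ric\nu\geq0\ \text{ on } N,\qquad \Ric\nu\geq mF^*\omega\ \text{ on } F^{-1}(C').\]
Let $H$ be the Hilbert space of holomorphic functions in $L^2(N,\nu)$. Let $w\in F^{-1}(C\cap X_\sm)$ be a point at which $F$ is a submersion, and let $s\in H$ with $s(w)\neq0$. Then for each $v\in T_wN$ there is an $s'\in H$ with
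\[\|s'\|\leq A\|s\|\quad\text{and}\quad|F_*v|_\omega\leq|d(s'/s)(v)| .\]
\end{lemma}
\begin{proof}
Choose finitely many open subsets of $X$ contained in $C'$, each embedded as a closed analytic subset of a ball $\{|y|<3\}$, such that the parts $\{|y|<\frac12\}$ cover $C$. We work in a chart in which $y_0=F(w)$ satisfies $|y_0|<\frac12$. Fix a cut-off function $0\leq\theta\leq 1$ with $\theta=1$ for $|y|\leq1$ and $\theta=0$ for $|y|\geq2$, and put
\[\psi=(n+1)\,\theta\,\log(|y-y_0|^2/9)\leq0 .\]
We extend $\theta$ and $\psi$ by zero to $X$, and use the same letters for pullbacks to $N$. Outside the shell $\{1\leq|y|\leq2\}$, the function $\psi$ is plurisubharmonic and $d\theta=0$. On the shell, $\psi$ is bounded in $\mathscr C^2$, uniformly in $y_0$. Hence there is an $m$, depending only on the charts and on $\omega$, for which the hypotheses imply
\[\Ric\nu+dd^c\psi\geq d\theta\wedge d^c\theta\quad\text{on } N.\]

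Choose an affine function $\ell$ of $y$ with $\ell(y_0)=0$ and $d\ell(F_*v)=|F_*v|_\omega$. Its gradient can be bounded in terms of the charts and $\omega$ alone. H\"ormander's theorem with singular weights \cite[Th\'eor\`eme~5.1]{Dem82} yields a function $\tau$ on $N$ with $\bar\partial\tau=\ell s\,\bar\partial\theta$ and
\[\int_N|\tau|^2e^{-\psi}\nu\leq\int_{\{1\leq|y|\leq2\}}|\ell s|^2e^{-\psi}\nu\leq\mathrm{const}\cdot\|s\|^2 .\]
Then $s'=\theta\ell s-\tau$ is holomorphic and $\|s'\|\leq A\|s\|$ with a uniform constant $A$. Near $w$, the function $\tau$ is holomorphic and $|\tau|^2|F-y_0|^{-2n-2}$ is integrable. Since $F$ is there a submersion to an $n$-dimensional manifold, $\tau$ vanishes to order at least two at $w$. Hence $d(s'/s)(v)=d\ell(F_*v)$.
\end{proof}

\subsection{Extension of graphs}
The extension theorems of Siu \cite{Siu75} and Ivashkovich \cite{Iva} concern maps into K\"ahler manifolds that are compact or satisfy a convexity condition. We need a statement for arbitrary targets. As in Demailly's approximation of currents \cite{Dem92}, we use the ideal generated by square-integrable holomorphic functions.

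\begin{prop}\label{extension}
Let $(X,\omega)$ be a pure-dimensional K\"ahler space, $M_0$ a dense Zariski-open subset of a complex manifold $M$, and $F:M_0\to X_\sm$ a holomorphic submersion. Assume that for every compact $C'\subset X$ there is a closed positive $(1,1)$-current $S$ on $M$, smooth on $M_0$, with $S\geq F^*\omega$ on $F^{-1}(C')$. Then the graph of $F$ has finite volume in every compact subset of $M\times X$.
\end{prop}
\begin{proof}
Fix $C$, $C'$, $m$, $A$ as in Lemma~\ref{key}, and the corresponding current $S$. Let $\mathbb B$ be a small coordinate ball around a point of $M$, and write $mS=dd^c\varphi$ near $\ol{\mathbb B}$ with $\varphi$ plurisubharmonic. Let $N\subset\mathbb B\cap M_0$ be the complement of the zero set of a non-zero holomorphic function on $\mathbb B$. Lemma~\ref{key} applies to $N$ and $\nu=e^{-\varphi}d\lambda$. As $\varphi$ is bounded above, the elements of $H$ extend holomorphically to $\mathbb B$. We have $H\neq0$ by \cite[Theorem~4.4.4]{Hor}.

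The ideal sheaf generated by $H$ is coherent. Let $\sigma:\widetilde{\mathbb B}\to\mathbb B'$ be a principalisation of it over a smaller ball $\mathbb B'$. Each point of $\widetilde{\mathbb B}$ has a coordinate neighbourhood $V$ on which the pulled-back ideal is generated by a single function $s\circ\sigma$ with $s\in H$. The linear map
\[H\to\mathscr O(V),\qquad s'\mapsto(s'/s)\circ\sigma,\]
is continuous by the closed graph theorem. By Cauchy's estimates, the differentials of the functions $(s'/s)\circ\sigma$ with $\|s'\|\leq A\|s\|$ are locally uniformly bounded on $V$. Lemma~\ref{key} now shows that, over each compact subset of $\widetilde{\mathbb B}$, the form $(F\circ\sigma)^*\omega$ is bounded by a fixed Hermitian form almost everywhere on $(F\circ\sigma)^{-1}(C)$. Since $\sigma$ is proper, it follows that
\[\int_{\mathbb B''\cap F^{-1}(C)}(dd^c|z|^2+F^*\omega)^{\dim M}<\infty\]
for every $\mathbb B''\Subset\mathbb B'$. Up to a constant factor, this integral is the volume of the graph in $\mathbb B''\times C$.
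\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The irreducible components of $X$ are $G$-stable and form a locally finite family, and any two points of $X$ lie in some $X_R$. So we may assume that $X$ is irreducible and that $X=X_R$. Let $M\to\ol G\times X$ be a resolution that is biholomorphic over $M_0=G\times X_\sm$. By Proposition~\ref{trunc}, the submersion $a:M_0\to X_\sm$ satisfies the hypothesis of Proposition~\ref{extension}, with $S$ a multiple of the extension of $a^*\omega'$. Hence the graph of the action has locally finite volume in $\ol G\times X\times X$. This graph is a pure-dimensional analytic subset of the complement of $\partial G\times X\times X$. By Bishop's theorem \cite{Bis}, its closure is analytic.
\end{proof}

\begin{ex}\label{essential}
Let $G=(\C^*)^2$, and let $\mathbb D$ be the unit disc. Glue $\PP_1\times G$ and $\mathbb D\times G$ over $\mathbb D\setminus\{0\}$ by
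\[(z,s,t)\mapsto(z,\,zs,\,e^{1/z}t).\]
The resulting $G$-manifold $X$ is Hausdorff, because $s$ and $zs$ cannot both converge in $\C^*$ as $z\to0$. It is cocompact, the action is free, and all orbits are closed. The element of $G$ that carries the point $(z,1,1)$ of the first chart to the point $(z,1,1)$ of the second chart is $(z^{-1},e^{-1/z})$. Therefore, the action is not meromorphic.
\end{ex}

\subsection{Invariant analytic subsets and sets of semistable points}
We first prove a version of Chow's Theorem.

\begin{prop}\label{chow}
Let $G$ act meromorphically on a complex space $Z$. Let $A\subset Z$ be a $G$-invariant locally closed analytic subset which is cocompact. Then the closure $\ol A$ is analytic in $Z$.
\end{prop}
\begin{proof}
Let $\Gamma_A$ be the closure of $\{(g,x,g\cdot x)\mid x\in A\}$ in $\ol G\times A\times Z$. It is a union of irreducible components of $\Gamma\cap(\ol G\times A\times Z)$. Its image under the projection to $Z$ lies between $A$ and $\ol A$. Write $A=G\cdot C$ with $C$ compact. By the invariance of $\Gamma_A$, the subset $\Gamma_A\cap(\ol G\times C\times Z)$ has the same image, and this subset is proper over $Z$. So the projection is semi-proper with image $\ol A$, and Kuhlmann's theorem applies.
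\end{proof}

\begin{prop}\label{zariski}
If $G$ acts meromorphically on a complex space $X$, then every cocompact $G$-invariant open subset $V\subset X$ is Zariski-open.
\end{prop}
\begin{proof}
The hypotheses are inherited by invariant analytic subsets of $X$. We may therefore assume that $X$ is irreducible of dimension $n$ and that $V\neq\emptyset$. By induction on $n$, it suffices to show that $X\setminus V$ lies in a proper invariant analytic subset.

Let $\Gamma_V=\Gamma\cap(\ol G\times X\times V)$, and let $r:\Gamma_V\to X$ be the projection to the middle factor. Let $G$ act on $\Gamma_V$ by $h\cdot(g,x,y)=(hg,x,h\cdot y)$. As $V$ is cocompact, the restriction of $r$ to any invariant analytic subset is semi-proper and has analytic image. In particular, $r$ is surjective. The part $\partial\Gamma_V$ over $\partial G$ has dimension less than $n+d=\dim\Gamma_V$. Consider the analytic set of points at which the fibres of $r|_{\partial\Gamma_V}$ have dimension at least $d$. Its image $A$ is a proper analytic subset of $X$, and it is $G$-invariant. For $x\in X_\sm\setminus A$, the fibre $r^{-1}(x)$ has dimension at least $d$, so it is not contained in $\partial\Gamma_V$. This means that $g\cdot x\in V$ for some $g\in G$, i.e., $x\in V$.
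\end{proof}

\begin{cor}\label{semistable}
Let $X$ be a Hamiltonian $G$-space such that $\mu^{-1}(0)$ is compact. Then the set $X(\mu)=\{x\in X\mid\ol{G\cdot x}\cap\mu^{-1}(0)\neq\emptyset\}$ is Zariski-open in $X$.
\end{cor}
\begin{proof}
The set $X(\mu)$ is open by \cite{HL}. A compact neighbourhood of $\mu^{-1}(0)$ in $X(\mu)$ meets every orbit in $X(\mu)$. Now apply Theorem~\ref{C} and Proposition~\ref{zariski}.
\end{proof}

\section{Cycle spaces and compact models}\label{sec:model}
In this section, $X=G\cdot C$ is an irreducible cocompact Hamiltonian $G$-space of dimension $n$. We fix $R$ with $X=X_R$ and use $u$, $\omega'$ and $T$ from Section~\ref{sec:growth}. Our goal is

\begin{thm}\label{model}
There exist a compact connected Hamiltonian $G$-manifold $Z$, an invariant dense Zariski-open subset $U\subset Z$, and an equivariant modification $f:U\to X$. Moreover, $f^*\omega+dd^c(u\circ f)$ extends to a closed positive current $S$ on $Z$ whose class is big.
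\end{thm}

\subsection{Cycles of finite type}
For a complex space $M$, let $\Cloc(M)$ be the space of closed effective $d$-cycles in $M$, see \cite{BM}. Convergence of cycles implies convergence of their supports and of their currents of integration. By Bishop's theorem, a set of cycles whose volumes are bounded on each compact subset of $M$ is relatively compact in $\Cloc(M)$. The cycles with finitely many components form Barlet's space $\Cf(M)$. It has a finer topology, and holomorphic maps to it classify analytic families. We need the following results of Mathieu and Barlet; see \cite{Mat}, \cite[Corollary~2.1.3 and Theorem~2.3.2]{Bar15} and \cite[Section~2.1]{Bar18}.

\begin{thm}\label{barlet}
Let $M$ be a complex space.
\begin{enumerate}
\item A compact set of non-empty cycles in $\Cloc(M)$ is compact in $\Cf(M)$ if some compact subset of $M$ meets all irreducible components of all its members.
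\item Let $P$ be an irreducible complex space, and let $\mathscr R\subset P\times M$ be an irreducible analytic set of dimension $\dim P+d$ that surjects onto $P$. Assume that some compact subset of $M$ meets all irreducible components of all fibres $\mathscr R_t$. Then the reduced fibres define a holomorphic map from a dense Zariski-open subset of $P$ to $\Cf(M)$. If the closure $P'$ of its graph in $P\times\Cf(M)$ is proper over $P$, then $P'$ is a complex space, $P'\to P$ is a modification, and $P'\to\Cf(M)$ is holomorphic.
\item The image of a semi-proper holomorphic map from a complex space to $\Cf(M)$ is a complex space, and the tautological family over it is analytic.
\end{enumerate}
\end{thm}

\subsection{The basic construction}
Let $G$ act diagonally on $M=\ol G\times X$, by left multiplication on $\ol G$. Then $M=G\cdot(\ol G\times C)$. The orbits in $M^\circ=G\times X$ are the fibres
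\[O_x=b^{-1}(x)=\{(g,g\cdot x)\mid g\in G\},\qquad x\in X.\]
Thus $X=M^\circ/G$, and we are going to compactify a modification of $X$ by a Chow quotient of $M$, in the spirit of \cite{Kap,Bar18}.

Let $\mathscr R$ be the closure in $M\times M$ of $\mathscr R^\circ=\{(t,t')\in M^\circ\times M^\circ\mid b(t)=b(t')\}$. To see that it is analytic, let $\Pi\subset\ol G{}^3$ be the closure of $\{(g,g',g'g^{-1})\}$. By Theorem~\ref{C}, the set
\[\{(g,y,g',y',h)\in M\times M\times\ol G\mid(g,g',h)\in\Pi,\ (h,y,y')\in\Gamma\}\]
is analytic. Its image in $M\times M$ is analytic and meets $M^\circ\times M^\circ$ in $\mathscr R^\circ$. Hence $\mathscr R$ is analytic, and it is irreducible of dimension $n+2d$.

The set $\mathscr R$ is invariant under the action of $G$ on either factor $M$. So the fibre $\mathscr R_t\subset M$ depends only on the orbit of $t$, and its irreducible components are invariant and meet $\ol G\times C$. In particular, the first projection $\mathscr R\to M$ has closed image and is surjective. Let
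\[X_0=\{x\in X_\sm\mid\mathscr R_{(e,x)}=\ol{O_x}\}.\]
Over smooth points, all components of the fibres of $\mathscr R$ have dimension at least $d$, while $\dim(\mathscr R\setminus\mathscr R^\circ)<n+2d$. Hence $X\setminus X_0$ has measure zero. We define
\[\ZZ=\text{closure of }\{[\ol{O_x}]\mid x\in X_0\}\text{ in }\Cloc(M).\]

\begin{prop}\label{cycles}
The set $\ZZ$ is an irreducible compact holomorphic $G$-space. The cycles that meet $M^\circ$ form an invariant Zariski-open subset $\mathscr U$, and there is an equivariant modification $f:\mathscr U\to X$. The map $f^{-1}\circ b$ extends to a meromorphic map $M\dashrightarrow\ZZ$.
\end{prop}
\begin{proof}
By Lemma~\ref{approx} and Proposition~\ref{trunc}(1), the volumes of the cycles $[\ol{O_x}]$, $x\in X_0$, are bounded on each compact subset of $M$. So $\ZZ$ is compact in $\Cloc(M)$. Its members are non-empty and $G$-invariant, so all their components meet $\ol G\times C$. By Theorem~\ref{barlet}(1), $\ZZ$ is compact in $\Cf(M)$, and the two topologies agree on it.

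Let $z=\lim[\ol{O_{x_k}}]$ be a cycle in $\ZZ$ which contains a point $t\in M^\circ$. Then $t$ is a limit of points of the $O_{x_k}$, so $x_k\to x:=b(t)$. It follows that $z|_{M^\circ}=[O_x]$ and $|z|\subset\mathscr R_{(e,x)}$. We put $f(z)=x$. Convergence of supports shows that $f:\mathscr U\to X$ is continuous. Its graph
\begin{equation}\label{graphf}
\{(z,x)\in\ZZ\times X\mid(e,x)\in|z|\}
\end{equation}
is closed, so $f$ is proper. For $x\in X_0$ the fibre $f^{-1}(x)$ is the single point $[\ol{O_x}]$. In particular, $f$ is surjective, and $x\mapsto[\ol{O_x}]$ is continuous on $X_0$.

Apply Theorem~\ref{barlet}(2) to $\mathscr R$, with $P=M$. By the continuity just noted and the density of $b^{-1}(X_0)$, the set $P'$ is the closure of
\[\{(t,[\ol{O_{b(t)}}])\mid t\in b^{-1}(X_0)\}.\]
It lies in $M\times\ZZ$, so it is proper over $M$ and hence a modification of $M$. Moreover, $P'$ is invariant under the action of $G$ on the first factor. The holomorphic map $P'\to\Cf(M)$ therefore has the same image as its restriction to the compact part over $\ol G\times C$. So it is semi-proper with image $\ZZ$, and $\ZZ$ is an irreducible complex space by Theorem~\ref{barlet}(3). We give it its weakly normal structure.

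The condition $|z|\subset\partial G\times X$ is analytic in $z$, see \cite[Section~2.1]{Bar15}. Hence $\mathscr U$ is Zariski-open. The set \eqref{graphf} is analytic, so $f$ is holomorphic. As it is injective over $X_0$, it is a modification. The map $P'\to\ZZ$ is the required extension of $f^{-1}\circ b$.

Finally, for $h\in G$ the automorphism $(g,y)\mapsto(gh^{-1},y)$ of $M$ preserves the relation $\mathscr R$ and sends $O_x$ to $O_{h\cdot x}$. So $X_0$ is $G$-stable, and we obtain a continuous action on $\ZZ$ for which $f$ is equivariant. It is holomorphic where $f$ is biholomorphic, hence everywhere by weak normality.
\end{proof}

Let $Z\to\ZZ$ be an equivariant resolution and let $U\subset Z$ be the preimage of $\mathscr U$. We again write $f:U\to X$ for the induced modification. Let $X_1\subset X_\sm$ be a dense Zariski-open subset over which $f$ is biholomorphic; we regard it also as a subset of $Z$. By Proposition~\ref{cycles} there are a modification $M'\to M$ with $M'$ smooth and a holomorphic map $\pi:M'\to Z$ such that $f\circ\pi=b$ over $M^\circ$. The map $\pi$ is surjective, since the image of the compact part over $\ol G\times C$ contains $X_1$.

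\subsection{A K\"ahler current}
By (F1), the current $f^*\omega+dd^c(u\circ f)$ on $U$ is positive.

\begin{lemma}
This current extends to a closed positive current $S$ on $Z$.
\end{lemma}
\begin{proof}
By Siu's theorem \cite[Theorem~1]{Siu74}, it suffices to extend it near one point of each $(n-1)$-dimensional component $D$ of $Z\setminus U$. By Skoda's theorem \cite{Sko}, it suffices in turn that its mass is finite near such a point. Since $\pi$ is surjective, some component of the divisor $\pi^{-1}(D)$ maps generically submersively to $D$. Near a general point of this component there are coordinates in which $\pi(t,z',z'')=(t^k,z')$. The pullback of our current under $\pi$ is $b^*\omega'$, which has locally finite mass on $M'$ by Proposition~\ref{trunc}(3). By Fubini's theorem, the mass near the image point is finite.
\end{proof}

The next proof is modelled on the construction of K\"ahler structures on spaces of compact cycles by fibre integration \cite{Var}.

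\begin{prop}\label{big}
The class of $S$ is big.
\end{prop}
\begin{proof}
By Lemma~\ref{approx} and (F1), the currents $cS+dd^ce_j$ are positive on $Z$. They lie in a fixed class on a compact manifold. By the compactness of normalised quasi-plurisubharmonic functions, a subsequence converges to a positive current $\Omega\equiv cS$. The forms $T_j$ are semipositive and eventually equal to $T$ on each compact set. Hence
\begin{equation}\label{omega}
\Omega\geq p_*(T^{d+1})\quad\text{on } X_1.
\end{equation}

For a real smooth $(d,d)$-form $\phi$ with compact support in $M$, let $I_\phi(z)=\int_z\phi$. These functions are continuous on $\ZZ$ and separate its points; we pull them back to $Z$. For almost all $x\in X_1$ we have $I_\phi(x)=\int_{O_x}\phi$. So on $X_1$, the distribution $I_\phi$ is the direct image of $[\Gamma]\wedge\phi$ under $(g,x,y)\mapsto x$, where $\phi$ is regarded as a form in $(g,y)$. The current $[\Gamma]$ is closed and has no mass over $\partial G$. Therefore $dd^cI_\phi$ is the fibre integral over $G$ of the pullback of $dd^c\phi$ under $(g,x)\mapsto(g,g\cdot x)$.

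By Proposition~\ref{trunc}(1), the forms $\lambda(\omega_G+\omega')^{d+1}\pm dd^c\phi$ are strongly positive on $G\times X_\sm$ for large $\lambda$. The pullback of $\omega_G+\omega'$ is $T$. Thus \eqref{omega} gives
\begin{equation}\label{Iphi}
\lambda\Omega\pm dd^cI_\phi\geq0
\end{equation}
on $X_1$, and then on all of $Z$ by (F1).

Let $z_0\in\ZZ$, and let $V$ be an open neighbourhood of $z_0$ that is relatively compact in a local embedding of $\ZZ$ with coordinates $y$. Choose finitely many forms $\phi_i$ such that
\[\psi=\max_i|I_{\phi_i}-I_{\phi_i}(z_0)|\]
is positive on $\partial V$, and choose $\varepsilon>0$ with $\varepsilon(1+|y|^2)<\psi$ on $\partial V$. Let $\psi'=\max\{\psi,\varepsilon(1+|y|^2)\}$ on $V$ and $\psi'=\psi$ elsewhere. By \eqref{Iphi}, the current $\lambda\Omega+dd^c\psi'$ on $Z$ is positive for large $\lambda$. Since $\psi(z_0)=0$, it dominates $\varepsilon\,dd^c|y|^2$ over a neighbourhood of $z_0$.

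Summing finitely many of these currents, we find a current in a positive multiple of the class of $S$ that dominates the pullback of a Hermitian form on $\ZZ$. Adding a small multiple of $E-\Theta$ from (F2) turns it into a K\"ahler current.
\end{proof}

\subsection{Equivariant regularisation}
By Proposition~\ref{big} and \cite[Theorem~3.4]{DP}, $Z$ belongs to Fujiki's class $\mathscr C$. The following lemma is an equivariant form of Demailly's regularisation theorem. For equivariant K\"ahler models, see also \cite{JM}.

\begin{lemma}\label{regular}
Let $Z$ be a compact holomorphic $G$-manifold in class $\mathscr C$. Let $\gamma\geq0$ be a continuous $K$-invariant $(1,1)$-form, $h$ a Hermitian form, and $S'$ a closed $(1,1)$-current with $S'\geq\gamma+h$. Then there are an equivariant modification $\sigma:Z'\to Z$ with $Z'$ smooth, an effective $\R$-divisor $D$, and a K\"ahler form $B$ on $Z'$ such that
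\[B\geq\sigma^*\gamma\quad\text{and}\quad B+D\equiv\sigma^*S'.\]
Over any open set on which $S'$ is smooth, $\sigma$ is biholomorphic and $D=0$.
\end{lemma}
\begin{proof}
We may assume that $h$ is $K$-invariant. Since $Z$ satisfies the $\partial\bar\partial$-lemma and $K$ is connected, we can write $S'=\eta+dd^c\varphi$ with $\eta$ smooth and $K$-invariant. By Demailly's theorem (\cite{Dem92}, see \cite[Theorem~3.2]{DP}), there is a function $\varphi'\geq\varphi$ with $\eta+dd^c\varphi'\geq\gamma+\frac12h$ which is locally of the form $\lambda\log|\mathscr I|^2+O(1)$ for a coherent ideal $\mathscr I$ and some $\lambda>0$. This ideal is trivial where $S'$ is smooth.

By the Noether property, there are $k_1=e,k_2,\dots,k_r\in K$ such that $\mathscr J=\sum k_i^*\mathscr I$ is $K$-invariant, hence $G$-invariant. The function $\varphi''=\max k_i^*\varphi'$ satisfies the same inequality as $\varphi'$ and equals $\lambda\log|\mathscr J|^2+O(1)$. Let $\sigma$ be an equivariant principalisation of $\mathscr J$. Then
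\[\sigma^*(\eta+dd^c\varphi'')=B_0+D_0,\]
where $D_0$ is an effective $\R$-divisor and $B_0\geq\sigma^*(\gamma+\frac12h)$ has bounded local potentials. With the notation of (F2), $B_0-\varepsilon\Theta$ dominates the sum of $\sigma^*\gamma$ and a Hermitian form. Its potentials are bounded, so a second application of Demailly's theorem yields a smooth K\"ahler form $B\geq\sigma^*\gamma$ in its class. We set $D=D_0+\varepsilon E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
Apply Lemma~\ref{regular} with $\gamma=0$ to a K\"ahler current in the class of $S$. Replace $Z$ by $Z'$, and $U$, $f$, $S$ by their pullbacks. Then $Z$ is K\"ahler and the class of $S$ is still big. After modifying $M'$, we still have the holomorphic map $\pi:M'\to Z$.

It remains to check that $Z$ is Hamiltonian. A general fibre of $M'\to X$ is a compact manifold bimeromorphic to the rational variety $\ol G$, and $\pi$ maps a dense subset of it to a dense subset of an orbit. So every holomorphic $1$-form on $Z$ vanishes on this orbit. Its contractions with the vector fields $\xi_Z$ are constant, hence zero. Now apply Lemma~\ref{albanese}.
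\end{proof}

\section{K\"ahler compactifications: proof of Theorem~\ref{A}}\label{sec:compact}
We now assume that $X$ is smooth of dimension $n\geq1$. Take $Z$, $U$, $f$ and $S$ from Theorem~\ref{model}; the current $S$ is then smooth on $U$. We use the following result to contract $U$ to $X$ inside a compact K\"ahler space.

\begin{thm}[{\cite[Theorem~1.1]{HX}}; for projective $Z$, \cite{DH}]\label{mmp}
Let $Z$ be a compact manifold with a K\"ahler form $B$ such that $K_Z+B$ is big. Then there are a normal compact space $Y$ with a K\"ahler structure $\alpha$, a compact manifold $W$ with modifications $\sigma:W\to Z$ and $q:W\to Y$, and an effective $q$-exceptional $\R$-divisor $D$ such that
\[\sigma^*(K_Z+B)\equiv q^*\alpha+D.\]
Moreover, every $\sigma$-exceptional divisor is $q$-exceptional.
\end{thm}

In the language of \cite{HX}, the generalised klt pair defined by $Z$ and $B$ has a good log terminal model, and $Y$ is the associated canonical model. We will also use the \emph{negativity lemma} \cite[Lemma~1.3]{Wan}: if $r$ is a modification between normal spaces and $E$ is an $\R$-Cartier divisor with $r_*E\geq0$ that has non-positive degree on all curves contracted by $r$, then $E\geq0$.

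\subsection{Choice of the K\"ahler class}
Fix a compact set $C\subset X$ whose interior meets every orbit, and a compact neighbourhood $C'$ of $C$. Let $m$ and $A$ be the constants given by Lemma~\ref{key}.

\begin{lemma}\label{choice}
After an equivariant modification of $Z$ which is biholomorphic over $U$, there are a K\"ahler form $B$ on $Z$ and an effective $f$-exceptional $\R$-divisor $\Delta$ on $U$ such that
\begin{enumerate}
\item $B\geq mf^*\omega$ on $f^{-1}(C')$,
\item $(K_Z+B)\cdot\Sigma=\Delta\cdot\Sigma$ for every compact curve $\Sigma\subset U$ contracted by $f$,
\item $K_Z+B$ is big.
\end{enumerate}
\end{lemma}
\begin{proof}
The exceptional prime divisors $E_i$ of $f$ are $G$-invariant, so they meet the compact set $f^{-1}(C)$ and are finite in number. Since $X$ is smooth, $K_U=f^*K_X+\sum a_iE_i$ with $a_i\geq1$. For a K\"ahler form $\kappa$ on $Z$, the current $f_*(\kappa|_U)$ has local potentials on $X$, and its pullback is $\kappa+\sum b_iE_i$ with $b_i\geq0$. Rescale $\kappa$ so that all $b_i\leq1$. Then $\Delta=\sum(a_i-b_i)E_i$ is effective, and $(K_Z+\kappa)\cdot\Sigma=\Delta\cdot\Sigma$ for curves $\Sigma$ contracted by $f$.

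Choose a continuous $K$-invariant function $\theta\geq0$ with compact support in $X$, positive on $C'$, such that $\omega'\geq\theta\omega$. For $t>0$ apply Lemma~\ref{regular} to $S'=tS+\kappa$ and $\gamma=tf^*(\theta\omega)$. We obtain a modification $\sigma_t:Z_t\to Z$, biholomorphic over $U$, and a K\"ahler form
\[B_t\equiv\sigma_t^*(tS+\kappa)-D_t\]
with $D_t\geq0$ supported outside $U$. The class of $S$ has degree zero on curves contracted by $f$. So (2) holds for all $t$, and (1) holds for large $t$.

Choose $\lambda>0$ such that the classes of $\lambda\kappa-S$ and $K_Z+\lambda\kappa$ are K\"ahler. Then $(t\lambda+1)\sigma_t^*\kappa-B_t$ is a pseudo-effective difference of nef classes. Consequently,
\[B_t^{n-1}\cdot\sigma_t^*\kappa\leq(t\lambda+1)^{n-1}\int_Z\kappa^n,\qquad\text{while}\qquad B_t^n\geq t^n\int_X\theta^n\omega^n .\]
For large $t$ we thus have $B_t^n>n\,B_t^{n-1}\cdot\lambda\sigma_t^*\kappa$. By Popovici's theorem \cite{Pop}, two nef classes on a compact K\"ahler manifold which satisfy this inequality have big difference. Hence
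\[K_{Z_t}+B_t=(B_t-\lambda\sigma_t^*\kappa)+\sigma_t^*(K_Z+\lambda\kappa)+K_{Z_t/Z}\]
is big.
\end{proof}

\subsection{The canonical model contains $X$}
Apply Theorem~\ref{mmp} to the pair $(Z,B)$ of Lemma~\ref{choice}. Put $W_U=\sigma^{-1}(U)$ and consider the modification $F=f\circ\sigma:W_U\to X$.

\begin{prop}\label{fibres}
A fibre of $q$ that meets $W_U$ is contained in a fibre of $F$.
\end{prop}
\begin{proof}
The divisor $D'=D+K_{W/Z}$ is effective and $q$-exceptional, and
\[D'-K_W\equiv\sigma^*B-q^*\alpha.\]
Let $|s_{D'}|^2$ be the squared norm of the canonical section of $D'$, formed with smooth metrics on its components. By the last relation, there is a smooth volume form $\nu_0$ on $W$ with $\Ric(|s_{D'}|^2\nu_0)=\sigma^*B-q^*\alpha$ outside the support of $D'$.

Let $Y'$ be a small connected Stein neighbourhood of a point of $Y$, and let $\rho$ be a bounded potential of $\alpha$ on $Y'$. Choose a non-zero holomorphic function on $Y'$ that vanishes on $q(\Exc q)\cup q(W\setminus W_U)$, and let $N$ be the complement of its zero set. We regard the Stein manifold $N$ as an open subset of $W_U$. The volume form
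\[\nu=e^{-\rho\circ q}\,|s_{D'}|^2\,\nu_0\]
satisfies $\Ric\nu=\sigma^*B$ on $N$. By Lemma~\ref{choice}(1), we can apply Lemma~\ref{key} to $N$, $F$ and $\nu$.

Since $\nu$ has finite mass, $1\in H$. The form $\nu$ is smooth and positive on $Y'\setminus q(\Exc q)$, so every $s\in H$ extends holomorphically to this set, and then to $Y'$ by normality. By the closed graph theorem, the functions $s\circ q$ with $\|s\|\leq A\|1\|$ are locally uniformly bounded on $q^{-1}(Y')$. Lemma~\ref{key}, applied to the function $1$, gives
\[|F_*v|_\omega\leq\sup\bigl\{|d(s\circ q)(v)|\ \big|\ s\in H,\ \|s\|\leq A\|1\|\bigr\}\]
for tangent vectors $v$ at a dense set of points of $q^{-1}(Y')\cap F^{-1}(\operatorname{int}C)$. Both sides are continuous on the tangent bundle, so the inequality holds on all of this open set. In particular, $F_*v=0$ for all vectors $v$ over $\operatorname{int}C$ that are tangent to a fibre of $q$.

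For $g\in G$, the K\"ahler form $g^*B$ lies in the class of $B$ and satisfies Lemma~\ref{choice}(1) for the map $g\circ f$. Repeating the argument with $g^*B$ and $g\circ F$ gives the same conclusion over $g^{-1}\cdot\operatorname{int}C$. These sets cover $X$. Hence $F$ is locally constant on $q^{-1}(y)\cap W_U$ for every $y\in Y$. For $x\in X$, the set $q^{-1}(y)\cap F^{-1}(x)$ is therefore open in $q^{-1}(y)$. It is also compact, since $F$ is proper. As $q^{-1}(y)$ is connected, the claim follows.
\end{proof}

Consequently, $Y_U=q(W_U)$ is Zariski-open in $Y$, we have $q^{-1}(Y_U)=W_U$, and $F=h\circ q$ for a modification $h:Y_U\to X$.

\begin{lemma}\label{iso}
The map $h$ is biholomorphic.
\end{lemma}
\begin{proof}
The $\R$-divisor $E=\sigma^*\Delta-D$ on $W_U$ is $F$-exceptional. By Lemma~\ref{choice}(2), every curve $\Sigma$ contracted by $F$ satisfies
\[E\cdot\Sigma=q^*\alpha\cdot\Sigma\geq0 .\]
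The negativity lemma for $F$ gives $E\leq0$. On the other hand, $E$ has degree zero on the curves contracted by $q$, and $q_*E=q_*\sigma^*\Delta\geq0$. The negativity lemma for $q$ gives $E\geq0$. So $E=0$.

Since $\alpha$ is K\"ahler, every curve contracted by $F$ is therefore contracted by $q$. By Hironaka's Chow lemma, the fibres of $F$ are images of connected projective varieties, so they are connected by chains of curves. Thus $q$ is constant on them. Hence $h$ is a bijective modification of a manifold, and so it is biholomorphic.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
By Lemma~\ref{iso}, $X$ is a Zariski-open subset of $Y$. The last assertion of Theorem~\ref{mmp} shows that $Y\dashrightarrow Z$ is locally biholomorphic outside an analytic set of codimension at least two. The vector fields of the $G$-action on $Z$ therefore induce holomorphic vector fields on the normal space $Y$. As $Y$ is compact, they integrate to a holomorphic action of the universal covering of $G$. On the dense subset $X$ this is the given action, so it factors through $G$.

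Let $\ol X\to Y$ be an equivariant resolution. It is projective over $Y$ and biholomorphic over $X$, so $\ol X$ is a compact K\"ahler manifold containing $X$ as a Zariski-open subset. It is equivariantly bimeromorphic to $Z$, and holomorphic $1$-forms are bimeromorphic invariants. By Lemma~\ref{albanese}, $\ol X$ is Hamiltonian.

Finally, let $\varphi:X\to X'$ be an equivariant holomorphic map to a compact Hamiltonian $G$-manifold. Its graph is a cocompact locally closed analytic subset of $\ol X\times X'$. By Theorem~\ref{C} and Proposition~\ref{chow}, its closure is analytic. So $\varphi$ extends meromorphically to $\ol X$.\qed

\section{Algebraicity of cocompact $G$-manifolds: proof of Theorem~\ref{B}}\label{sec:alg}
\subsection{Projectivity of the compact model}
The following criterion allows arbitrary singularities.

\begin{prop}\label{projective}
Let $X$ be an irreducible cocompact Hamiltonian $G$-space. Assume that $\omega$ is the curvature of a Hermitian line bundle, or that $\trdeg_\C\mathscr M(X)^G\geq c_G(X)$. Then the manifold $Z$ of Theorem~\ref{model} is projective.
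\end{prop}
\begin{proof}
As $Z$ is K\"ahler, it suffices by \cite{Moi} to show that it is Moishezon.

In the first case, the class of $S$ restricts to a rational class on $U$. The restriction map is defined over $\Q$, so some class $\beta\in H^2(Z,\Q)$ has the same restriction. The kernel of $H^2(Z,\R)\to H^2(U,\R)$ is spanned by the divisorial components of $Z\setminus U$. Hence $\beta$ has type $(1,1)$, and the class of $S$ lies in the real N\'eron--Severi space of $Z$. This class is big, and bigness is an open condition. So some line bundle on $Z$ has big Chern class, and $Z$ is Moishezon by \cite{JS}.

In the second case, choose $k=c_G(X)$ algebraically independent invariant meromorphic functions and pull them back to $U$. Their graphs in $U\times\PP_1$ are cocompact, so the functions extend meromorphically to $Z$ by Proposition~\ref{chow}. They define a dominant invariant meromorphic map $Z\dashrightarrow\PP_k$. After resolving it and passing to the Stein factorisation, we obtain a K\"ahler modification $Z'$ of $Z$ and a fibration $Z'\to Q$ over a projective variety of dimension $k$. For dimension reasons, a general fibre is bimeromorphic to an orbit closure in $Z$. It is therefore a meromorphic image of $\ol G$ and carries no holomorphic forms of positive degree.

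Join two general points of $Q$ by a general irreducible curve. A resolution of the main component of its preimage in $Z'$ then has no holomorphic $2$-forms, so it is projective by Kodaira's theorem. (If $k=0$, this applies to $Z'$ itself.) Hence two general points of $Z'$ lie on a connected compact curve. By Campana's criterion \cite{Cam}, a compact K\"ahler manifold with this property is Moishezon.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Assume (a). By \cite{Sum}, $X$ embeds equivariantly into the projective space of a $G$-module. The hyperplane bundle with its Fubini--Study metric gives (b) and a Hamiltonian structure. Rosenlicht's theorem \cite{Ros} then gives (c).

Assume (b). Averaging the logarithm of the metric over $K$, we may suppose that the metric is $K$-invariant. The lift of the action to the line bundle then provides a momentum map for the curvature form. So under either (b) or (c), $X$ is Hamiltonian and $Z$ is projective by Proposition~\ref{projective}. The K\"ahler manifold $\ol X$ is bimeromorphic to $Z$, hence projective as well. By Chow's Theorem, $\ol X\setminus X$ and the closure of the graph of the action on $\ol X$ are algebraic. A holomorphic map with algebraic graph is regular \cite{Ser}. Thus $X$ is a quasi-projective $G$-variety, which is (a).

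An invariant analytic subset of $X$ is cocompact. By Proposition~\ref{chow}, its closure in $\ol X$ is analytic, hence algebraic.

It remains to prove uniqueness. Let $\varphi:X\to X'$ be an equivariant biholomorphic map onto an algebraic $G$-variety. Then $X'$ is smooth, so it has an equivariant completion $\ol{X'}$ by \cite{Sum}. By Proposition~\ref{chow}, the closure of the graph of $\varphi$ in the complete variety $\ol X\times\ol{X'}$ is analytic, hence algebraic. So $\varphi$ and $\varphi^{-1}$ are regular.\qed

\begin{rems}
a) Cocompactness cannot be dropped. The Hamiltonian $\C^*$-manifold $\C^*\times(\C\setminus2\pi i\mathbb Z)$ considered in \cite{Gre1} satisfies (b) and (c). Its first Betti number is infinite, so it is not Zariski-open in any compact manifold.

b) The manifold of Example~\ref{essential} has $c_G(X)=1$ and carries the invariant meromorphic function $z$, but it is not an algebraic $G$-variety. So the first condition in (c) is needed. It cannot be weakened to the existence of a K\"ahler form either, since every non-algebraic compact complex torus is homogeneous under some $(\C^*)^n$.
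\end{rems}

\section{Applications and an open question}
Theorem~\ref{A} makes the theory of compact K\"ahler $G$-manifolds available for cocompact ones. For example, a connected cocompact Hamiltonian $G$-manifold has the homotopy type of a finite complex. By \cite{Fuj,Lie}, its general orbits are separated by an invariant meromorphic map to a compact complex space. Theorem~\ref{B} has the following two consequences, in which no line bundle and no meromorphic function is given in advance.

\begin{cor}\label{finite}
A connected cocompact Hamiltonian $G$-manifold with an open orbit is a quasi-projective $G$-variety. In particular, if a connected complex semisimple Lie group acts holomorphically with finitely many orbits on a connected K\"ahler manifold $X$, then $X$ is quasi-projective and the action is algebraic.
\end{cor}
\begin{proof}
In the first case $c_G(X)=0$, so condition (c) of Theorem~\ref{B} holds. In the second case, $X$ is Hamiltonian and cocompact, and one of the orbits is open.
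\end{proof}

\begin{cor}
A smooth irreducible algebraic $G$-variety which is cocompact and Hamiltonian is quasi-projective.
\end{cor}
\begin{proof}
Condition (c) holds by Rosenlicht's theorem. By uniqueness, the quasi-projective structure given by Theorem~\ref{B} is the original algebraic structure.
\end{proof}

We have not compactified singular spaces themselves. For an irreducible cocompact Hamiltonian $G$-space $X$, Theorem~\ref{model} and Proposition~\ref{projective} compactify and algebraise a resolution of $X$, and the smoothness of $X$ enters only in Section~\ref{sec:compact}. In view of \cite{Gre1}, it is natural to ask whether Theorems~\ref{A} and~\ref{B} hold for all spaces with $1$-rational singularities.

\end{document}
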